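# Existence of Finite Dependence in Dynamic Discrete Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite dependence allows dynamic discrete choice models to be estimated without solving for the value function, but it has been established only for special transition laws or by case-by-case computation. We prove that it holds in every time-invariant model or game with finitely many communicating states, and that the decision weights can be taken to be probabilities. With $n$ states and positive transition probabilities that vary arbitrarily over time, it can fail on at most $n-1$ dates. When the choice shifts a Gaussian AR(1) state, we give a necessary and sufficient condition on the autoregressive coefficient. For almost every $m$-dimensional Gaussian autoregression, the shortest horizon is exactly $m+1$.

*JEL* classification: C35, C57, C61.

## 1 Introduction

Continuation values are the main obstacle to estimating models of forward-looking choice. They are costly to compute, and they depend on beliefs about periods that the data do not cover. A large literature avoids them through *finite dependence*. If two current choices can be followed by weighted future choices that lead to the same distribution of the state, then everything beyond that date cancels. Applications rely almost entirely on two cases, a terminal choice and a renewal choice such as the engine replacement of Rust (1987). Models in which a choice has a lasting stochastic effect on the state are usually regarded as lacking the property.

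In this paper, we ask which models have finite dependence. For finite state spaces, we find that it is the normal case.

We start from the observation that the lasting effect of a choice can be cancelled by *leads of the same choice*. With $n$ states, the effect of a choice on the distribution of a future state is a vector in a space of dimension $n-1$. Hence at most $n-1$ choices in a sequence can have effects that are not combinations of the effects of later ones. We then show when such a combination can be implemented by decision weights.

This yields existence theorems that need no rank or genericity condition. In a time-invariant model, finite dependence holds whenever the current state can recur after each of the two choices. If all states communicate, the weights can be probabilities arbitrarily close to any fully mixed stationary policy. If transition probabilities are positive but change arbitrarily over time, at most $n-1$ dates are exceptional. The results extend to games and to models with additional exogenous states.

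Continuous states behave differently. Suppose that a binary choice shifts a Gaussian AR(1) state with coefficient $a$. Finite dependence holds if and only if $a$ is not too close to the non-integer rationals, in a sense that we make exact. It fails at every horizon for $a=0.9$ and holds in two periods for $a=1/\sqrt2$.

We add to the literature in three ways. First, we give general existence theorems. Finite dependence was developed by Hotz and Miller (1993), Altuğ and Miller (1998) and Arcidiacono and Miller (2011). Arcidiacono and Miller (2019), whose definition we use, allow negative weights and provide algorithms that search for them. Hao and Kasahara (2024) multiply weights by state probabilities to obtain linear equations, and give conditions for two-period dependence. We use this change of variables, which goes back to Manne (1960). These papers leave open whether a search will succeed at any horizon in a general model.

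Second, we separate the elimination of continuation values from the existence of weights. Liu and Lin (2026) use the Cayley–Hamilton theorem to eliminate continuation values in time-invariant binary choice, in order to identify the discount factor. The same device is classical in deadbeat control (Kalman, 1960), and we use it too. Elimination does not imply finite dependence, as Example 4 shows. We prove when it does, obtain nonnegative weights, and give an exact polynomial-time test. For time-varying transitions we replace Cayley–Hamilton by a dimension count, familiar from the eluder dimension of Russo and Van Roy (2013).

Third, we give what we believe is the first characterization for a continuous autoregressive state that the choice affects. The proof solves a Bézout equation for Fourier transforms, an idea from multichannel deconvolution (Berenstein and Yger, 1983; Casey and Walnut, 1994).

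Section 2 sets out the model. Section 3 states the results and shows by example that they are sharp. Section 4 discusses their use, Section 5 works through an application, and Section 6 concludes. Proofs are in the appendix.

## 2 Persistent choices and the continuation value

At each date $t=1,2,\dots$, an agent observes a state $x$, picks $d$ from a finite set, and receives $u_t(x,d)+\varepsilon_t(d)$. The shocks are i.i.d. over time, integrable, and have a positive density. The next state is drawn from the row vector $P_t(x,d)$, independently of the shocks. The discount factor is $\beta\in(0,1)$. Except in Section 3.3, payoffs are bounded and there are $n\ge2$ states. We write $e_y$ for the point mass at state $y$.

Let $V_t$ be the value function before the shocks are drawn, and let $\sigma_t(d\mid x)$ be the choice probabilities. By Lemma 1 of Arcidiacono and Miller (2011), there are functions $\psi_d$, depending only on the law of the shocks, such that for *every* choice $d$,
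$$V_t(x)=r_t(x,d)+\beta P_t(x,d)V_{t+1},\qquad r_t(x,d):=u_t(x,d)+\psi_d(\sigma_t(\cdot\mid x)).\tag{1}$$
In the logit model, $\psi_d$ is a constant minus $\ln\sigma_t(d\mid x)$.

A *decision* consists of a date $t$, a state $x$ and two choices $i,j$. *Weights* are real numbers $\omega^k_s(y,d)$, for $k\in\{i,j\}$ and $s>t$, with $\sum_d\omega^k_s(y,d)=1$. They generate signed distributions
$$\kappa^k_{t+1}=P_t(x,k),\qquad \kappa^k_{s+1}=\sum_{y,d}\kappa^k_s(y)\,\omega^k_s(y,d)\,P_s(y,d).\tag{2}$$
The decision has *finite dependence at horizon* $\rho$ if some weights give $\kappa^i_{t+\rho+1}=\kappa^j_{t+\rho+1}$. It then has it at every longer horizon. We write $\rho^*$ for the shortest horizon, with $\rho^*=\infty$ if there is none.

Substituting (1) forward along both paths gives the Euler equation
$$r_t(x,i)-r_t(x,j)+\sum_{s=t+1}^{t+\rho}\beta^{s-t}\sum_{y,d}F_s(y,d)\,r_s(y,d)=0,\tag{3}$$
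where $F_s=\kappa^i_s\omega^i_s-\kappa^j_s\omega^j_s$. It contains only payoffs and choice probabilities. Such equations underlie the estimators of Aguirregabiria and Magesan (2013) and Kalouptsidi, Scott and Souza-Rodrigues (2021), and the short-panel identification results of Arcidiacono and Miller (2020).

## 3 Theoretical framework

Fix a decision, and let $b=P_t(x,i)-P_t(x,j)$ be its immediate effect. A pair $(s,y)$ is *reachable after $k$* if some sequence of choices beginning with $k$ leads to state $y$ at date $s$ with positive probability.

Fix also a baseline policy $\pi(d\mid y)$. Let $A_s$ be its transition matrix, and let $\bar\kappa^k_s$ be the distribution at date $s$ when $k$ is followed by $\pi$. If $\pi$ is fully mixed, then $\bar\kappa^k_s(y)>0$ exactly when $(s,y)$ is reachable after $k$.

### 3.1 Offsets and weights

An *offset* of horizon $\rho$ is an array $\nu_s(y,d)$, $t<s\le t+\rho$, with $\sum_d\nu_s(y,d)=0$ and
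$$bA_{t+1}\cdots A_{t+\rho}+\sum_{s=t+1}^{t+\rho}\sum_{y,d}\nu_s(y,d)\,P_s(y,d)\,A_{s+1}\cdots A_{t+\rho}=0.\tag{4}$$
The first term is the lasting effect of the decision. The second is the effect of moving mass between later choices. Unlike (2), this equation is linear in the unknowns.

**Proposition 1.** *Fix a decision, a horizon $\rho$ and a baseline policy.*

*(i) Finite dependence implies that there is an offset which vanishes at all pairs reachable after neither choice.*

*(ii) If some offset is nonzero only at pairs with $\bar\kappa^i_s(y)>0$ and $\bar\kappa^j_s(y)>0$, then finite dependence holds.*

*(iii) Every offset yields an equation of the form (3). If there is no offset and $V_{t+\rho+1}$ is unrestricted, then $u_t(x,i)-u_t(x,j)$ is not determined by $\beta$, the shock distribution, and the transitions, choice probabilities and later payoffs up to date $t+\rho$.*

*Proof.* See Appendix A.1.

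Parts (i) and (ii) differ because weights have no effect at a state that carries no mass. The next result accounts for this exactly.

**Proposition 2.** *Finite dependence at horizon $\rho$ can be decided by analyzing at most $2n\rho+1$ linear systems. For rational transition probabilities, the running time is polynomial in $\rho$ and the size of the transition data.*

*Proof.* See Appendix A.2.

### 3.2 Existence with finitely many states

#### 3.2.1 Time-varying transitions

Call a sequence of decisions at strictly increasing dates a *chain* if the date and state of each member are reachable after both choices of every earlier member.

**Proposition 3.** *Let the transitions vary arbitrarily over time.*

*(i) For every chain and every date $T$, at most $n-1$ members with date $t\le T$ have $\rho^*>T-t$. Hence at most $n-1$ members of a chain lack finite dependence.*

*(ii) Suppose all transition probabilities are positive, and let $\rho_t$ be the largest $\rho^*$ among the decisions at date $t$. Then $\rho_t=\infty$ for at most $n-1$ dates, and for every $T$,*
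$$\frac1T\sum_{t=1}^T\min\{\rho_t,\;T-t+1\}\le n-1.$$

*Proof.* See Appendix A.3.

#### 3.2.2 Time-invariant transitions

Now let $P_t=P$. Payoffs may still vary over time. Let $\tau_k$ be the smallest $s\ge1$ such that $(t+s,x)$ is reachable after $k$. If $\tau_k$ is finite, it is at most $n$.

**Proposition 4.** *Let the transitions be time invariant.*

*(i) Every decision has an offset of horizon $n-1$ that moves mass only between $i$ and $j$ at state $x$.*

*(ii) If $\tau_i$ and $\tau_j$ are finite, the decision has finite dependence, with*
$$\rho^*\le\tau_i(\tau_j+n-2)\le2n(n-1).$$
*In particular, $\rho^*\le n-1$ if the state can remain at $x$ after both choices.*

*Proof.* See Appendix A.4.

Part (i) is the Cayley–Hamilton elimination discussed in the introduction. Part (ii) turns it into weights, which may be negative. The next result removes that qualification. A model is *communicating* if every state can be reached from every other under some sequence of choices.

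**Proposition 5.** *In a time-invariant communicating model, every decision has finite dependence with weights that are probabilities.*

*More precisely, let $\pi$ be any fully mixed stationary policy and let $\zeta>0$. One can take $\omega^j=\pi$, and take $\omega^i$ to be a policy that differs from $\pi$ only at state $x$, on at most $n-1$ dates, and by at most $\zeta$.*

*Proof.* See Appendix A.5.

Thus a small change in later behavior erases the effect of a choice on the state distribution exactly, and in finite time.

### 3.3 Existence with continuous states

Let $d\in\{0,1\}$ and
$$x_{t+1}=\Phi x_t+h\,d_t+\eta_{t+1},\qquad \eta_{t+1}\sim\text{i.i.d. }N(0,\Sigma),\tag{5}$$
where $x_t\in\mathbb R^m$, $h\neq0$ and $\Sigma$ is positive definite. This is a standard law of motion for productivity, goodwill or human capital. Sums over states become integrals. Weights are measurable functions for which each $\kappa^k_s\omega^k_s(\cdot,d)$ is integrable. The following results hold at every initial state.

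**Proposition 6.** *Let $m=1$ and $\Phi=a$. Finite dependence holds at some horizon if and only if there is an integer $K\ge1$ such that*
$$|a-p/q|\ge\exp(-q^K)\quad\text{for every fraction $p/q$ in lowest terms with } q\ge2.\tag{6}$$

*Proof.* See Appendix A.7.

Condition (6) holds for integers and, by Liouville's inequality, for irrational algebraic numbers. It fails for every non-integer rational.

**Proposition 7.** *Suppose that $h,\Phi h,\dots,\Phi^{m-1}h$ are linearly independent, and write $\Phi^mh=\sum_{k=0}^{m-1}\alpha_k\Phi^kh$. Suppose that for some $c>0$,*
$$\operatorname{dist}(\alpha'z,\mathbb Z)\ge c\,|z|^{-m-1}\quad\text{for all nonzero }z\in\mathbb Z^m.\tag{7}$$
*Then $\rho^*=m+1$. For each $h\ne0$, these hypotheses hold for Lebesgue almost every $\Phi$.*

*Proof.* See Appendix A.8.

In both propositions the $F_s$ that we construct decrease faster than any power. Equation (3) therefore holds whenever $r_s$ and $V_s$ grow at most polynomially.

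### 3.4 Examples

Four examples show the limits of the finite-state results. In each, choices are binary and the baseline always picks $0$. Let $\upsilon$ be the uniform distribution. We use the fact that, on a cycle of $q$ states, any $q-1$ of the $q$ vectors $e_{y+1}-e_y$ are linearly independent.

**Example 1 (there can be $n-1$ exceptional dates).** On states $1,\dots,n$, let
$$P_t(y,d)=\tfrac12\upsilon+\tfrac12e_y+\tfrac{d}{4n}(e_t-e_{t+1})\quad\text{for } t\le n-1,$$
and drop the last term for $t\ge n$. All entries are positive, and $A_s$ halves every vector that sums to zero. For $t\le n-1$, the vector $e_t-e_{t+1}$ is not in the span of the later ones. So (4) has no solution at any horizon.

**Example 2 (the horizon $n-1$ is attained).** On the integers modulo $n$, let $P(y,d)=\frac12\upsilon+\frac12e_{y+1}$, except that $P(0,1)=\frac12\upsilon+\frac12e_2$. At $x=0$, the vector $bA^s$ is a nonzero multiple of $e_{s+2}-e_{s+1}$. Equation (4) requires $bA^\rho$ to lie in the span of $b,\dots,bA^{\rho-1}$. Hence $\rho^*=n-1$.

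**Example 3 (a quadratic horizon can be needed).** Take two disjoint cycles, of lengths $q+1$ and $q\ge2$, so that $n=2q+1$. Number the second cycle modulo $q$. The state moves one step along its cycle, except at one state $x$ of the first cycle. There, with probability $\frac12$, choice $d$ sends it to position $d$ of the second cycle instead.

Here $\tau_0=\tau_1=q+1$, and $bA^s=\frac12(e_{s+1}-e_s)$ on the second cycle. Choices matter only at $x$, which is reachable only after multiples of $q+1$ periods. By Proposition 1(i), $bA^\rho$ must lie in the span of the vectors $bA^{\rho-k(q+1)}$ with $1\le k\le\rho/(q+1)$. This takes at least $q-1$ of them, so $\rho^*\ge q^2-1=(n-1)^2/4-1$.

**Example 4 (recurrence after one choice is not enough).** There are four states, and state $4$ is absorbing. Choices matter only at $x=1$, where choice $0$ leads to state $4$. All other transitions among states $1,2,3$ are given by
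$$Q=\frac14\begin{pmatrix}1&1&0\\2&1&1\\1&0&1\end{pmatrix},$$
with the remaining probability going to state $4$.

After choice $0$, all mass stays at state $4$. After choice $1$, the restriction $\mu$ of $\kappa^1_s$ to $\{1,2,3\}$ starts at $(1,1,0)/4$ and moves to $(w\mu_1,\mu_2,\mu_3)Q$, where $w$ is the current weight on choice $1$. Every row of $Q$ has its first entry equal to the sum of the other two, so $\mu_1=\mu_2+\mu_3$ at all dates.

The left kernel of $Q$ is spanned by $(1,-1,1)$. If the next $\mu$ is zero, then $(w\mu_1,\mu_2,\mu_3)=\lambda(1,-1,1)$ for some $\lambda$. This gives $\mu_1=0$, hence $\lambda=0$ and $\mu=0$. So $\mu$ never vanishes, and $\rho^*=\infty$, although $\tau_1=1$ and an offset exists.

## 4 Discussion: Guidance for applied work

Table 1 collects the results. In every case, the weights can be chosen without knowing the payoffs or the discount factor.

**Table 1: When finite dependence holds**

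| Transitions | Finite dependence | Horizon |
|---|---|---|
| Time invariant, communicating | Always, with probability weights | At most $n-1$ times a mixing time (Appendix A.5) |
| Time invariant, $x$ can recur after both choices | Always | At most $2n(n-1)$ |
| Time varying, positive | On all but $n-1$ dates | At most $n-1$ on average |
| Other finite-state models | Decided by Proposition 2 | Any given horizon |
| Gaussian autoregression | For almost every $\Phi$ | Exactly $m+1$ |

*Games.* In a Markov perfect equilibrium with independent private shocks, each player solves a single-agent problem. Its transitions average those of the game over the rivals' choice probabilities. These probabilities are positive, so the communicating property depends only on the primitives. Hence, in every stationary equilibrium of a time-invariant game with communicating states, every decision of every player satisfies Proposition 5. The weights depend on the equilibrium, but their existence does not. Proposition 3 applies in the same way to nonstationary equilibria.

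*Exogenous states.* Suppose the state is $(x_t,w_t)$, where $w_t$ is a Markov process that evolves independently of $x_t$ and the choices, and does not enter $P_t$. Under weights that ignore $w$, the joint distribution of the state is the product of $\kappa^k_s$ and the law of $w_s$ given $w_t$. The propositions then apply with $n$ counting only the values of $x$, and (3) holds in expectation given $w_t$. The researcher need not specify the law of $w$.

Two cautions apply. First, the horizon may exceed the length of the panel. Proposition 1(iii) shows that, when no offset fits in the panel, further restrictions are needed to identify the payoff difference. Second, existence does not guarantee moderate weights. In the AR(1) model, inequality (A.3) shows that at any fixed horizon the total size of the offset diverges as $a$ approaches a non-integer rational.

## 5 Application

Consider a machine that is good ($1$), worn ($2$) or poor ($3$). Maintenance ($d=1$) affects only a worn machine, and lowers the probability that it becomes poor:
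$$P(1,d)=(\tfrac12,\tfrac12,0),\quad P(2,0)=(\tfrac14,\tfrac14,\tfrac12),\quad P(2,1)=(\tfrac14,\tfrac12,\tfrac14),\quad P(3,d)=(0,\tfrac12,\tfrac12).$$
There is no terminal or renewal choice. Payoffs depend on exogenous prices whose law of motion is unknown to the researcher.

Take the decision at $x=2$, so that $b=(0,\frac14,-\frac14)$. Let the baseline maintain a worn machine with probability $\frac12$. Then $bA=(\frac1{16},-\frac1{32},-\frac1{32})$ is not a multiple of $b$, so one period is not enough. However,
$$bA^2-\tfrac38\,bA-\tfrac1{16}\,b=0,$$
which is an offset of horizon two. Table 2 implements it with probabilities.

**Table 2: Two maintenance paths that merge**

| | Maintain at $t$ | Do not maintain at $t$ |
|---|---|---|
| $\kappa_{t+1}$ | $(\frac14,\frac12,\frac14)$ | $(\frac14,\frac14,\frac12)$ |
| Probability of maintenance if worn at $t+1$ | $0$ | $1$ |
| $\kappa_{t+2}$ | $(\frac14,\frac38,\frac38)$ | $(\frac3{16},\frac12,\frac5{16})$ |
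| Probability of maintenance if worn at $t+2$ | $\frac13$ | $\frac12$ |
| $\kappa_{t+3}$ | $(\frac7{32},\frac7{16},\frac{11}{32})$ | $(\frac7{32},\frac7{16},\frac{11}{32})$ |

With $d=0$ in states $1$ and $3$, equation (3) becomes
$$\begin{aligned}0={}&r_t(2,1)-r_t(2,0)+\tfrac\beta4\,\mathbb E_t\big[2r_{t+1}(2,0)-r_{t+1}(2,1)-r_{t+1}(3,0)\big]\\&+\tfrac{\beta^2}{16}\,\mathbb E_t\big[r_{t+2}(1,0)-2r_{t+2}(2,1)+r_{t+2}(3,0)\big].\end{aligned}$$
Suppose shocks are logit, $\beta$ is known, and payoffs are linear in parameters. This is then a linear regression equation in log choice probabilities and two of their leads. Under rational expectations, variables known at $t$ are orthogonal to its forecast error, as in Kalouptsidi, Scott and Souza-Rodrigues (2021).

## 6 Conclusions

Finite dependence does not require a special choice that ends or resets the problem. With finitely many states, it is enough that the agent can face the same choice again after either option. With a Gaussian autoregressive state, it holds for almost every coefficient, but the exceptions are dense in the scalar case.

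Some questions remain. When a choice is irreversible, we can decide each horizon but have no bound on how many horizons must be tried. Our continuous-state results cover only the linear Gaussian model and allow negative weights. We also have not studied which weights give the most precise estimator.

## References

Aguirregabiria, V. and A. Magesan (2013). Euler equations for the estimation of dynamic discrete choice structural models. *Advances in Econometrics* 31, 3–44.

Altuğ, S. and R. A. Miller (1998). The effect of work experience on female wages and labour supply. *Review of Economic Studies* 65, 45–85.

Arcidiacono, P. and R. A. Miller (2011). Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity. *Econometrica* 79, 1823–1867.

Arcidiacono, P. and R. A. Miller (2019). Nonstationary dynamic models with finite dependence. *Quantitative Economics* 10, 853–890.

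Arcidiacono, P. and R. A. Miller (2020). Identifying dynamic discrete choice models off short panels. *Journal of Econometrics* 215, 473–485.

Berenstein, C. A. and A. Yger (1983). Le problème de la déconvolution. *Journal of Functional Analysis* 54, 113–160.

Casey, S. D. and D. F. Walnut (1994). Systems of convolution equations, deconvolution, Shannon sampling, and the wavelet and Gabor transforms. *SIAM Review* 36, 537–577.

Hao, Y. and H. Kasahara (2024). Conditional choice probability estimation of dynamic discrete choice models with 2-period finite dependence. arXiv:2405.12467.

Hotz, V. J. and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. *Review of Economic Studies* 60, 497–529.

Kalman, R. E. (1960). On the general theory of control systems. *Proceedings of the First IFAC Congress*.

Kalouptsidi, M., P. T. Scott and E. Souza-Rodrigues (2021). Linear IV regression estimators for structural dynamic discrete choice models. *Journal of Econometrics* 222, 778–804.

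Liu, H. and Z. Lin (2026). Identifying the discount factor in dynamic discrete choice with backward autoregressions. arXiv:2611.35350.

Manne, A. S. (1960). Linear programming and sequential decisions. *Management Science* 6, 259–267.

Russo, D. and B. Van Roy (2013). Eluder dimension and the sample complexity of optimistic exploration. *Advances in Neural Information Processing Systems* 26.

Rust, J. (1987). Optimal replacement of GMC bus engines: An empirical model of Harold Zurcher. *Econometrica* 55, 999–1033.

# Appendix

## A Proofs

In the finite-state model, let $Z$ be the space of row vectors whose entries sum to zero. It has dimension $n-1$, contains $b$, and is mapped into itself by every transition matrix.

### A.1 Proof of Proposition 1

We prove (i) and (ii) both for finite states and for model (5), where offsets are integrable functions and identities hold almost everywhere. For any $\nu$, define
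$$\delta_{t+1}=b,\qquad\delta_{s+1}=\delta_sA_s+\sum_{y,d}\nu_s(y,d)P_s(y,d).\tag{A.1}$$
Equation (4) says that $\delta_{t+\rho+1}=0$.

(i) Given weights, set $\nu_s=\kappa^i_s(\omega^i_s-\pi)-\kappa^j_s(\omega^j_s-\pi)$. It sums to zero over $d$. By (2), $\delta_s=\kappa^i_s-\kappa^j_s$ solves (A.1), so $\nu$ is an offset. By induction on $s$, $\kappa^k_s$ vanishes at pairs that are not reachable after $k$. This gives the support claim.

(ii) Let $g_s$ solve the recursion in (A.1) from $g_{t+1}=0$, so that $\delta_s=\bar\kappa^i_s-\bar\kappa^j_s+g_s$. For real $\theta$, put
$$\kappa^i_s=\bar\kappa^i_s+(1-\theta)g_s,\qquad\kappa^j_s=\bar\kappa^j_s-\theta g_s.$$
Let $N_s$ be the set of states at which $\nu_s\ne0$. At each $y\in N_s$, both expressions are affine in $\theta$ and not identically zero, so each vanishes for at most one $\theta$. Thus, for each $k$ and $s$, the zero sets of $\kappa^k_s$ in $N_s$ are disjoint for different $\theta$. All but countably many of them are null, or empty in the finite case.

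Fix $\theta$ outside these countably many values. Define
$$\omega^i_s=\pi+(1-\theta)\nu_s/\kappa^i_s,\qquad\omega^j_s=\pi-\theta\nu_s/\kappa^j_s\tag{A.2}$$
on $N_s$, and use $\pi$ elsewhere. These weights sum to one, and $\kappa^k_s\omega^k_s$ is integrable. By induction, they generate the stated $\kappa^i_s$ and $\kappa^j_s$ through (2). The difference of these is $\delta_s$, which is zero at date $t+\rho+1$.

(iii) Given an offset, put $F_s(y,d)=\delta_s(y)\pi(d\mid y)+\nu_s(y,d)$. Multiplying (1) by $F_s$ and summing gives
$$\delta_sV_s=\sum_{y,d}F_s(y,d)r_s(y,d)+\beta\delta_{s+1}V_{s+1}.$$
Equation (1) also gives $r_t(x,i)-r_t(x,j)+\beta bV_{t+1}=0$. Iterating and using $\delta_{t+\rho+1}=0$ proves (3).

If there is no offset, linear algebra gives a column vector $f$ with $bA_{t+1}\cdots A_{t+\rho}f\ne0$ and
$$[P_s(y,d)-P_s(y,d')]A_{s+1}\cdots A_{t+\rho}f=0\quad\text{for all }t<s\le t+\rho\text{ and all }y,d,d'.$$
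Add $f$ to $V_{t+\rho+1}$. By backward induction, at each date $s>t$ and state $y$ the values of all choices rise by the same amount, namely $\beta^{t+\rho+1-s}(A_s\cdots A_{t+\rho}f)(y)$. The choice probabilities at these dates are unchanged, while $bV_{t+1}$ changes. Now adjust $u_t$ to keep the value of every choice at date $t$ fixed. This preserves all the listed objects and changes $u_t(x,i)-u_t(x,j)$. $\blacksquare$

### A.2 Proof of Proposition 2

Take as unknowns $F^k_s(y,d)$, for $k\in\{i,j\}$ and $t<s\le t+\rho$. Call $M^k_s(y)=\sum_dF^k_s(y,d)$ the mass of the node $(k,s,y)$. Let $L$ be the affine set defined by
$$M^k_{t+1}=P_t(x,k),\qquad M^k_{s+1}=\sum_{y,d}F^k_s(y,d)P_s(y,d)\quad(t<s<t+\rho),$$
$$\sum_{y,d}\big[F^i_{t+\rho}(y,d)-F^j_{t+\rho}(y,d)\big]P_{t+\rho}(y,d)=0.$$
(For $\rho=0$, simply check whether $b=0$.)

While $L$ is nonempty and the mass of some unmarked node is identically zero on $L$, mark that node and add the constraints $F^k_s(y,\cdot)=0$. There are $2n\rho$ nodes, so this stops after at most $2n\rho$ rounds. Each round requires only Gaussian elimination on the original system with some unknowns set to zero. We claim that finite dependence holds if and only if the final $L$ is nonempty.

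If suitable weights exist, then $F^k_s=\kappa^k_s\omega^k_s$ lies in the initial $L$ and vanishes wherever its mass does. It therefore satisfies every added constraint.

Conversely, suppose the final $L$ is nonempty. A real affine space is not a finite union of proper affine subspaces, so some point of $L$ has nonzero mass at all unmarked nodes. Set $\omega=F/M$ at these nodes and $\omega=\pi$ at the marked ones. Then $\kappa^k_s=M^k_s$ by induction, and the last equation gives finite dependence. $\blacksquare$

### A.3 Proof of Proposition 3

(i) Use a fully mixed baseline. List the members dated no later than $T$, with dates $t_1<\dots<t_J$ and immediate effects $b_1,\dots,b_J$. Put
$$v_l=b_lA_{t_l+1}\cdots A_T\in Z.$$
Suppose $v_l+\sum_{l'>l}c_{l'}v_{l'}=0$ for some numbers $c_{l'}$. Moving mass $c_{l'}$ from the second to the first choice of member $l'$, at its date and state, is then an offset for member $l$ of horizon $T-t_l$. By the chain property and Proposition 1(ii), member $l$ has $\rho^*\le T-t_l$.

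Hence, for each member with $\rho^*>T-t_l$, the vector $v_l$ lies outside the span of the later vectors. Such vectors are linearly independent, so there are at most $n-1$ of them. If $n$ members had $\rho^*=\infty$, any $T$ beyond their dates would contradict this bound.

(ii) At each date choose a decision that attains $\rho_t$. By positivity these decisions form a chain, so the first claim follows from (i). For the second,
$$\sum_{t=1}^T\min\{\rho_t,T-t+1\}=\sum_{S=1}^T\#\{t\le S:\rho_t>S-t\}\le(n-1)T.\qquad\blacksquare$$

### A.4 Proof of Proposition 4

Use a fully mixed stationary baseline with transition matrix $A$. Moving mass $c$ from $j$ to $i$ at state $x$ and date $t+s$ adds $c\,bA^{\rho-s}$ to the left side of (4). For any transition matrix $M$, the Cayley–Hamilton theorem on $Z$ shows that every $bM^N$ lies in the span of $b,bM,\dots,bM^{n-2}$.

(i) Apply this with $M=A$ and $N=\rho=n-1$.

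(ii) Consider the lags $s_k=(\tau_j+k)\tau_i$, for $k=0,\dots,n-2$. The pair $(t+s_k,x)$ is reachable after $i$, by repeating the loop that starts with $i$. It is also reachable after $j$, by following the loop that starts with $j$ exactly $\tau_i$ times and then the other loop $k$ times.

Let $M=A^{\tau_i}$, $N=\tau_j+n-2$ and $\rho=\tau_iN$. The first term of (4) is $bM^N$. Moving mass at lag $s_k$ contributes an arbitrary multiple of $bM^{n-2-k}$. So there is an offset supported on these pairs, and Proposition 1(ii) applies. $\blacksquare$

### A.5 Proof of Proposition 5

Assume $b\ne0$, since otherwise $\pi$ itself works. We may take $\zeta\le\min\{\pi(i\mid x),\pi(j\mid x)\}\le\frac12$.

The matrix $A$ is irreducible. Let $g$ be its period, $C_0$ the cyclic class of $x$, and $C_1$ the next class. Both $P(x,i)$ and $P(x,j)$ are supported on $C_1$. Let $H\subset Z$ consist of the vectors supported on $C_1$, and let $N=\dim H\le n-1$.

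Let $\mu$ be the stationary distribution of $A$ conditioned on $C_0$. For positive multiples $\ell$ of $g$, put
$$\epsilon_\ell=\max_{y\in C_1}\|e_yA^{\ell-1}-\mu\|_1.$$
This sequence is nonincreasing, because $\mu A^g=\mu$, and it tends to zero by the convergence theorem for finite Markov chains. For $v\in H$ we have $vA^{\ell-1}=\sum_yv(y)(e_yA^{\ell-1}-\mu)$, so
$$\|vA^{\ell-1}\|_1\le\epsilon_\ell\|v\|_1.$$

Fix $\ell$ with $\epsilon:=\epsilon_\ell\le\zeta\mu(x)/(6n)$. This is the mixing time in Table 1. The matrix $M=A^\ell$ maps $H$ into itself, and its eigenvalues there have modulus at most $\epsilon$. Write its characteristic polynomial on $H$ as $\lambda^N+c_1\lambda^{N-1}+\dots+c_N$. Then
$$\gamma:=\sum_k|c_k|\le(1+\epsilon)^N-1\le2n\epsilon\le\zeta\mu(x)/3.$$

Since $bM^N+\sum_kc_kbM^{N-k}=0$, moving mass $c_k$ from $j$ to $i$ at state $x$ and date $t+k\ell$, for $k=1,\dots,N$, is an offset of horizon $N\ell$. Implement it by (A.2) with $\theta=0$, so that $\omega^j=\pi$. The masses by which we divide satisfy
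$$\kappa^i_{t+k\ell}(x)=\big(P(x,i)A^{k\ell-1}\big)(x)+\sum_{l=1}^{k-1}c_l\big(bA^{(k-l)\ell-1}\big)(x)\ge\mu(x)-\epsilon-2\gamma\epsilon\ge\mu(x)/2.$$
Thus (A.2) is well defined, and $|\omega^i-\pi|\le2\gamma/\mu(x)<\zeta$. Only the weights on $i$ and $j$ at state $x$ change, and they remain positive. $\blacksquare$

### A.6 A Fourier criterion for the Gaussian model

Let the decision be at date $0$, with $(i,j)=(1,0)$, and let the baseline always choose $0$. The densities $\bar\kappa^k_s$ are positive. By Proposition 1(i) and (ii), finite dependence is equivalent to the existence of an offset. Write $\nu_s(y)=\nu_s(y,1)=-\nu_s(y,0)$, and let $\nu_0$ be the point mass at $x$.

Let $E(z)=\exp(2\pi\mathrm iz)$ and $\hat\nu(\xi)=\int E(\xi'y)\,\nu(dy)$. Write $\|z\|=\operatorname{dist}(z,\mathbb Z)$, so that $4\|z\|\le|E(z)-1|\le2\pi\|z\|$. Define
$$\varphi_k(\xi)=E(\xi'\Phi^kh)-1,\qquad G_k(\xi)=\exp\Big(-2\pi^2\sum_{l=0}^{k}\xi'\Phi^l\Sigma(\Phi')^l\xi\Big).$$
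By (5), the Fourier transform of (4) is
$$\sum_{k=0}^{\rho}\hat\nu_{\rho-k}\big((\Phi')^{k+1}\xi\big)\,\varphi_k(\xi)\,G_k(\xi)=0\quad\text{for all }\xi.$$

**Lemma 1.** *(a) If $\nu$ is an offset of horizon $\rho$, then for all $\xi$,*
$$|\varphi_\rho(\xi)|\,G_\rho(\xi)\le\sum_{k<\rho}\|\nu_{\rho-k}\|_{L^1}\,|\varphi_k(\xi)|.\tag{A.3}$$

*(b) Let $\Phi$ be invertible. Suppose that $\varphi_\rho=\sum_{k<\rho}q_k\varphi_k$, where the $q_k$ are smooth and each of their derivatives, of any order, grows at most exponentially in $|\xi|$. Then finite dependence holds at horizon $\rho$.*

*(c) Let $\rho\ge m$, and let $h,\dots,\Phi^{m-1}h$ be a basis. Use the coordinates $\lambda_k=\xi'\Phi^kh$, $0\le k<m$. Functions $q_k$ as in (b) exist if, for some $c,C>0$,*
$$\max_{k<\rho}\|\xi'\Phi^kh\|\ge c\,e^{-C|\lambda|_\infty}\quad\text{whenever }|\lambda|_\infty\ge\tfrac12.\tag{A.4}$$

*Proof.* (a) Move the term $k=\rho$ to one side, and use $|\hat\nu_0|=1$, $|\hat\nu_s|\le\|\nu_s\|_{L^1}$ and $G_k\le1$.

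(b) For $k<\rho$, define $\nu_{\rho-k}$ by
$$\hat\nu_{\rho-k}\big((\Phi')^{k+1}\xi\big)=-q_k(\xi)\,E(\xi'\Phi^{\rho+1}x)\,G_\rho(\xi)/G_k(\xi).$$
Since $\Phi$ is invertible, $G_\rho/G_k$ is a nondegenerate Gaussian function. The right side is therefore a Schwartz function, and so is $\nu_{\rho-k}$. These functions solve (4). That equation has real coefficients, so their real parts solve it too.

(c) Since $\varphi_\rho(0)=0$, we can write $\varphi_\rho=\sum_{k<m}\lambda_kf_k$ with smooth $f_k$. On $\{|\lambda|_\infty<1\}$, the ratio $\lambda_k/\varphi_k=\lambda_k/(E(\lambda_k)-1)$ is smooth. Put $q^0_k=f_k\lambda_k/\varphi_k$ for $k<m$, and $q^0_k=0$ otherwise.

Let $\chi$ be smooth, equal to one on $\{|\lambda|_\infty\le\frac12\}$ and zero outside $\{|\lambda|_\infty\le\frac34\}$. With $S=\sum_{k<\rho}|\varphi_k|^2$, set
$$q_k=\chi q_k^0+(1-\chi)\,\varphi_\rho\bar\varphi_k/S.$$
Then $\sum_kq_k\varphi_k=\varphi_\rho$. All derivatives of the $\varphi_k$ are bounded, and by (A.4) the function $1/S$ grows at most exponentially on the support of $1-\chi$. The growth condition follows. $\blacksquare$

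### A.7 Proof of Proposition 6

Here $\lambda=\xi h$ and $\varphi_k=E(a^k\lambda)-1$. The constants $c,C$ may change from line to line, but they do not depend on $p$, $q$ or $\lambda$.

*Necessity.* Suppose finite dependence holds at some horizon $\rho\ge1$. Let $p/q$ be in lowest terms with $q\ge2$, and let $\Delta=|a-p/q|$. We may assume $\Delta\le1$, so that $|a^k-(p/q)^k|\le C\Delta$ for $k\le\rho$.

Take $\lambda=q^{\rho-1}$. For $k<\rho$, the number $(p/q)^k\lambda$ is an integer, so $\|a^k\lambda\|\le Cq^{\rho-1}\Delta$. For $k=\rho$, it equals $p^\rho/q$, so $\|a^\rho\lambda\|\ge1/q-Cq^{\rho-1}\Delta$. Inequality (A.3) gives
$$1/q-Cq^{\rho-1}\Delta\le C\exp(Cq^{2\rho-2})\,q^{\rho-1}\Delta.$$
Hence $\Delta\ge c\,q^{-\rho}\exp(-Cq^{2\rho-2})$. For $K$ large enough, this is at least $\exp(-q^K)$ for every $q\ge2$.

*Sufficiency.* If $a=0$, then $\varphi_1=0$ and the zero offset works at horizon one. If $a$ is a nonzero integer, then $\varphi_1/\varphi_0$ is a trigonometric polynomial, and Lemma 1(b) applies with $\rho=1$.

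Otherwise, let $a$ be a non-integer that satisfies (6), and take $\rho=K+1$. We verify (A.4). Let $|\lambda|\ge\frac12$, let $z_k$ be an integer nearest to $a^k\lambda$ for $0\le k\le K$, and put $\epsilon=\max_k|a^k\lambda-z_k|$.

Fix a small $c_0>0$ that depends only on $a$ and $K$. If $\epsilon>c_0/|\lambda|$, then (A.4) holds. So assume $\epsilon\le c_0/|\lambda|\le2c_0$. For $c_0$ small enough, every $z_k$ is nonzero, and
$$|z_kz_{k+2}-z_{k+1}^2|\le C(\epsilon|\lambda|+\epsilon^2)<1\qquad(0\le k\le K-2).$$
The left side is an integer, so it is zero. Hence $z_0,\dots,z_K$ is a geometric progression.

Write its ratio $z_1/z_0$ in lowest terms as $p/q$, with $q\ge1$. Since $z_K=z_0p^K/q^K$ is an integer, $q^K$ divides $z_0$. Therefore $q^K\le|z_0|\le2|\lambda|$. Moreover,
$$|a-p/q|=|az_0-z_1|/|z_0|\le(1+|a|)\,\epsilon.$$
If $q=1$, the left side is at least $\|a\|>0$. If $q\ge2$, it is at least $\exp(-q^K)\ge e^{-2|\lambda|}$ by (6). In both cases (A.4) holds, and Lemma 1 completes the proof. $\blacksquare$

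### A.8 Proof of Proposition 7

In the coordinates of Lemma 1(c), $\varphi_k=E(\lambda_k)-1$ for $k<m$, and $\varphi_m=E(\alpha'\lambda)-1$. By (7), $\alpha_0$ is not an integer. Since $\det\Phi=\pm\alpha_0$, the matrix $\Phi$ is invertible.

*Lower bound.* If $\rho<m$, take $\lambda_\rho=\frac12$ and all other coordinates zero. If $\rho=m$, take $\lambda=(1,0,\dots,0)$. In both cases $\varphi_k=0$ for $k<\rho$ while $\varphi_\rho\ne0$, which contradicts (A.3). Hence $\rho^*\ge m+1$.

*Upper bound.* Let $|\lambda|_\infty\ge\frac12$, and put $\epsilon=\max\{\|\lambda_0\|,\dots,\|\lambda_{m-1}\|,\|\alpha'\lambda\|\}$. If $\epsilon<\frac12$, the integer vector $z$ nearest to $\lambda$ is nonzero and satisfies $|z|_\infty\le2|\lambda|_\infty$. By (7),
$$c\,|z|^{-m-1}\le\|\alpha'z\|\le(1+|\alpha|_1)\,\epsilon.$$
This gives (A.4) with $\rho=m+1$, and Lemma 1 applies.

*Almost every $\Phi$.* Within any fixed cube, the set of $\alpha$ with $\|\alpha'z\|<|z|^{-m-1}$ has measure $O(|z|^{-m-1})$. This is summable over nonzero $z\in\mathbb Z^m$. By the Borel–Cantelli lemma, almost every $\alpha$ lies in finitely many of these sets. Almost every $\alpha$ also has $\alpha'z\notin\mathbb Z$ for all $z\ne0$. So almost every $\alpha$ satisfies (7).

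For fixed $h\ne0$, the vectors $h,\dots,\Phi^{m-1}h$ are independent for all $\Phi$ outside a proper algebraic set. The $\alpha_k$ are then, up to sign, the coefficients of the characteristic polynomial of $\Phi$. The map from $\Phi$ to these coefficients is polynomial and has a surjective derivative at companion matrices. It is therefore a submersion outside a proper algebraic set, so the preimage of a null set is null. $\blacksquare$
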